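\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\title{A short construction of a planar set with large visible parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hd}{\dim_{\mathrm{H}}}
\newcommand{\card}{\operatorname{card}}
\newcommand{\vis}{\mathrm{Vis}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\begin{abstract}
Orponen disproved the visibility conjecture by finding a compact planar set with visible parts of dimension at least $\tfrac{3}{2}$ in every direction. I give a short, elementary and self-contained proof of this theorem. The set is defined by an explicit formula, and it has dimension exactly $\tfrac{3}{2}$.
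\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note concerns the portion of a planar set which can be seen from a given direction. The terminology is as follows.

\begin{notation}
Given $z \in \R^{2}$ and $\sigma \in [-1,1]$, we write $\ell_{z,\sigma} := z + \R \cdot (1,\sigma)$ for the line of slope $\sigma$ through $z$, and $\ell^{+}_{z,\sigma} := z + [0,\infty) \cdot (1,\sigma)$ for its right half.
\end{notation}

\begin{definition}[Visible and bi-visible parts]
A point $z$ of a set $K \subset \R^{2}$ is \emph{visible in direction $\sigma$} if $\ell^{+}_{z,\sigma}$ contains no other point of $K$. It is \emph{bi-visible in direction $\sigma$} if the same is true of $\ell_{z,\sigma}$. The sets of such points are denoted $\vis_{\sigma}(K)$ and $\vis^{2}_{\sigma}(K)$, respectively. Thus $\vis^{2}_{\sigma}(K) \subset \vis_{\sigma}(K) \subset K$.
\end{definition}

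The dimension of visible parts was first studied by J\"arvenp\"a\"a, J\"arvenp\"a\"a, MacManus and O'Neil \cite{JJMO}. The \emph{visibility conjecture}, see \cite[Problem 11]{Mat} or \cite[Conjecture 1.3]{FF}, predicted that every compact $K \subset \R^{2}$ satisfies $\Hd \vis_{\sigma}(K) \leq 1$ for almost every $\sigma$. The prediction is correct for quasi-circles \cite{JJMO} and for some self-similar sets \cite{FF}, among other examples. For arbitrary compact sets, Orponen \cite{O23} obtained the bound $1.99$, and D\k{a}browski \cite{D} reached $11/6$. The problem was settled in 2026, with the following upper bound due to Orponen and Rutar.

\begin{thm}[\cite{OR}]\label{thm:OR}
Every compact set $K \subset \R^{2}$ satisfies $\Hd \vis_{\sigma}(K) \leq \tfrac{3}{2}$ for almost every $\sigma \in [-1,1]$.
\end{thm}

See \cite{HJL} for an extension to $\R^{d}$, and \cite{LT} for the Ahlfors regular case. In the opposite direction, Orponen \cite[Theorem 1.5]{O26} constructed a compact set with $\Hd \vis^{2}_{\sigma}(K) \geq \tfrac{3}{2}$ for every $\sigma \in [0,1)$. The construction also appears in \cite{OR}, for $\sigma \in [-1,1]$, and it is the only earlier one that I know of. My purpose is to give a simpler proof of Orponen's theorem, in the following slightly stronger form.

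\begin{thm}\label{main}
There is a compact set $K \subset [1,2] \times [0,1]$ such that
\begin{displaymath}
\Hd \vis^{2}_{\sigma}(K) = \Hd \vis_{\sigma}(K) = \Hd K = \tfrac{3}{2}, \qquad \sigma \in [-1,1].
\end{displaymath}
\end{thm}

\begin{remark}
It was left open in \cite[Remark 1.8]{O26} whether $K$ itself can be $\tfrac{3}{2}$-dimensional. Here this comes for free. The connected, Ahlfors regular and endpoint problems of \cite{O26} are not addressed.
\end{remark}

\begin{remark}
The proof in \cite{O26} starts from a ``basic building block'', obtained by dualising a rotated grid whose properties are imported from \cite{DOW}. A family of dyadic squares is attached to every interval of slopes, and three nested inductions refine these families until they stop obstructing each other. Hausdorff contents are tracked throughout, and a final modification removes an $\epsilon$-loss. The present proof differs in three ways.
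\begin{itemize}
\item The nested inductions are replaced by the single formula \eqref{defK}, in which no slopes appear. The idea is to separate pairs of \emph{points}, using vertical strips, instead of pairs of \emph{directions}.
\item The building block is explicit, and its key property follows from the one-line identity \eqref{key}.
\item The dimension is estimated on each vertical line separately. This only involves a standard Cantor set in $\R$, and there is no $\epsilon$-loss to remove.
\end{itemize}
\end{remark}

\begin{remark}
Several ideas are borrowed. From \cite{O26} comes the plan of using, at rapidly decreasing scales, a $\tfrac{3}{2}$-dimensional block which is avoided by a $\tfrac{1}{2}$-dimensional family of lines in each direction. The block in \cite{O26} also rests on the rational directions of a lattice, following \cite[Appendix A.1]{DOW} and older examples in projection theory. Looking through a lattice along such directions is familiar from P\'olya's orchard problem \cite{P}. Meeting countably many requirements, one at each scale, is a common device, see for example \cite{CGKKZ}. Finally, Lemma \ref{cantor} is a variant of \cite[Example 4.6]{F}, the integration over slices in Section \ref{s3} goes back to Marstrand \cite{Mar}, and Lemma \ref{farey} is classical. All of these steps are proved below.
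\end{remark}

\subsection{Paper outline}
Section \ref{s2} states the properties of the building block and proves a lemma on Cantor sets. Theorem \ref{main} is deduced in Section \ref{s3}, and the properties of the block are verified in Appendix \ref{appA}.

\subsection*{Notation}
The length of an interval $J$ is $|J|$. A set is \emph{$r$-separated} if its distinct points are at distance at least $r$. Both $A \lesssim B$ and $A = O(B)$ mean that $|A| \leq CB$ for an absolute constant $C$. We write $\lesssim_{s}$ if $C$ may depend on $s$. Throughout, $c := 10^{-4}$.

\section{Discretised results}\label{s2}

The next definition describes subsets of $\R$ which contain an evenly spread ``$\tfrac{1}{2}$-dimensional set at scale $\delta$''.

\begin{definition}[Rich set]
Let $n$ be a positive integer, and write $\delta := n^{-4}$. A set $E \subset \R$ is \emph{$n$-rich} if there is a set $B \subset \R$ with the following properties.
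\begin{itemize}
\item[(R1)] $B$ is $n^{-2}$-separated.
\item[(R2)] $\card (B \cap J) \geq c|J|n^{2}$ for all intervals $J \subset [0,1]$ with $|J| \geq n^{-1/2}$.
\item[(R3)] For each $b \in B$, the set $E \cap [b - 10\delta,b + 10\delta]$ contains a closed interval of length $\delta$.
\end{itemize}
\end{definition}

Still writing $\delta = n^{-4}$, we define the building block $P(n) \subset \R^{2}$ by
\begin{equation}\label{defP}
\begin{split}
G(n) & := \Big\{ \Big(\frac{n^{4}}{i}, \frac{n^{2}j}{i} - n \Big) : i,j \in \Z, \ 1 \leq i \leq n^{4} \Big\},\\
P(n) & := G(n) + \big([0,4\delta] \times [0,\delta]\big).
\end{split}
\end{equation}
The set $P(n)$ is closed, being a locally finite union of closed rectangles. On each vertical line over $[1,2]$, many points belong to $P(n)$, and many other points have a clear view past $P(n)$:

\begin{proposition}[Basic building block]\label{block}
There is an integer $N \geq 100$ such that for all integers $n \geq N$, all $x \in [1,2]$ and all $\sigma \in [-1,1]$, both of the sets
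\begin{displaymath}
\{y \in \R : (x,y) \in P(n)\} \quad \text{and} \quad \{y \in \R : \ell_{(x,y),\sigma} \cap P(n) = \emptyset\}
\end{displaymath}
are $n$-rich.
\end{proposition}

The proof is in Appendix \ref{appA}. We now fix the scales once and for all:
\begin{displaymath}
n_{1} := N, \quad n_{k + 1} := 2^{n_{k}}, \qquad \delta_{0} := 1, \quad \delta_{k} := n_{k}^{-4} \qquad (k \geq 1).
\end{displaymath}
Rich sets at these scales always have a large intersection.

\begin{lemma}\label{cantor}
Assume that $E_{k} \subset \R$ is $n_{k}$-rich for each $k \geq 1$. Then there is a Borel probability measure $\mu$, supported on a compact subset of $[0,1] \cap \bigcap_{k} E_{k}$, such that $\mu(I) \lesssim_{s} |I|^{s}$ for all intervals $I$ and all $s \in (0,\tfrac{1}{2})$.
\end{lemma}

\begin{proof}
We define families $\mathcal{J}_{k}$ of disjoint closed intervals of length $\delta_{k}$, starting with $\mathcal{J}_{0} := \{[0,1]\}$. Let $k \geq 1$, and let $B_{k}$ be a set satisfying (R1)--(R3) for $E_{k}$. The middle half of each $J \in \mathcal{J}_{k - 1}$ has length $\delta_{k - 1}/2 \geq n_{k}^{-1/2}$, so by (R2) we may select in it exactly
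\begin{displaymath}
m_{k} := \lceil \tfrac{c}{2}\delta_{k - 1}n_{k}^{2} \rceil
\end{displaymath}
points of $B_{k}$. For each selected point, put one interval given by (R3) into $\mathcal{J}_{k}$. This interval lies in $E_{k} \cap J$, since $10\delta_{k} \leq \delta_{k - 1}/4$. By (R1), the gaps between the intervals of $\mathcal{J}_{k}$ have length at least $n_{k}^{-2} - 20\delta_{k} \geq \tfrac{1}{2}n_{k}^{-2}$.

Let $\mu$ be the natural measure on the resulting Cantor set, giving each interval of $\mathcal{J}_{k}$ the mass $w_{k} := (m_{1} \cdots m_{k})^{-1}$. Fix $s \in (0,\tfrac{1}{2})$. Since $\delta_{k - 1}^{-1} \leq (\log_{2} n_{k})^{4}$,
\begin{displaymath}
w_{k} \leq m_{k}^{-1} \lesssim \delta_{k - 1}^{-1}\delta_{k}^{1/2} \lesssim_{s} \delta_{k}^{s}, \qquad k \geq 1,
\end{displaymath}
and also $w_{0} = 1 = \delta_{0}^{s}$. It suffices to consider intervals $I$ of length $r \in (0,1]$. Choose $k \geq 1$ with $\delta_{k} < r \leq \delta_{k - 1}$. Then $I$ meets at most $1 + 2rn_{k}^{2}$ intervals of $\mathcal{J}_{k}$, so
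\begin{displaymath}
\mu(I) \leq w_{k} + 2rn_{k}^{2} \cdot \frac{w_{k - 1}}{m_{k}} \lesssim w_{k} + r \cdot \frac{w_{k - 1}}{\delta_{k - 1}} \lesssim_{s} \delta_{k}^{s} + r\delta_{k - 1}^{s - 1} \leq 2r^{s}. \qedhere
\end{displaymath}
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Let $I_{1},I_{2},\ldots$ be an enumeration of the open intervals with rational endpoints. Write $P_{k} := P(n_{k})$, and define
\begin{equation}\label{defK}
K := \{(x,y) \in [1,2] \times [0,1] : (x,y) \in P_{k} \text{ for every $k$ such that } x \in I_{k}\}.
\end{equation}
This set is compact, since it is obtained from a closed square by removing the open sets $(I_{k} \times \R) \setminus P_{k}$.

Fix $\sigma \in [-1,1]$. For $x \in [1,2]$ and $k \geq 1$, let
\begin{displaymath}
E_{k}(x) := \begin{cases} \{y : (x,y) \in P_{k}\}, & \text{if } x \in I_{k}, \\ \{y : \ell_{(x,y),\sigma} \cap P_{k} = \emptyset\}, & \text{if } x \notin I_{k}. \end{cases}
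\end{displaymath}
We claim that
\begin{equation}\label{visible}
y \in [0,1] \cap \bigcap_{k \geq 1} E_{k}(x) \quad \Longrightarrow \quad (x,y) \in \vis^{2}_{\sigma}(K).
\end{equation}
Indeed, $(x,y) \in K$ by the first case in the definition of $E_{k}(x)$. Let $(x',y')$ be any other point of $\ell_{(x,y),\sigma}$. Then $x' \neq x$, so there is an index $k$ with $x' \in I_{k}$ and $x \notin I_{k}$. The second case in the definition shows that $(x',y') \notin P_{k}$. Since $x' \in I_{k}$, it follows that $(x',y') \notin K$. This proves \eqref{visible}.

By Proposition \ref{block}, each $E_{k}(x)$ is $n_{k}$-rich. Let $\mu_{x}$ be the measure which Lemma \ref{cantor} associates to these sets. Fix $s \in (0,\tfrac{1}{2})$, and cover $\vis^{2}_{\sigma}(K)$ by countably many squares $U_{i} \times V_{i}$, with side-lengths $r_{i}$. By \eqref{visible}, the intervals $V_{i}$ with $x \in U_{i}$ cover the support of $\mu_{x}$. Hence
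\begin{displaymath}
1 \leq \sum_{i \, : \, x \in U_{i}} \mu_{x}(V_{i}) \lesssim_{s} \sum_{i} \mathbf{1}_{U_{i}}(x)r_{i}^{s}, \qquad x \in [1,2].
\end{displaymath}
The implicit constant does not depend on $x$, so integrating the right hand side over $[1,2]$ gives $1 \lesssim_{s} \sum_{i} r_{i}^{1 + s}$. Thus $\mathcal{H}^{1 + s}(\vis^{2}_{\sigma}(K)) > 0$ for all $s \in (0,\tfrac{1}{2})$, and $\Hd \vis^{2}_{\sigma}(K) \geq \tfrac{3}{2}$.

Finally, infinitely many $I_{k}$ contain $[1,2]$, and for these indices $K \subset P_{k}$. Each of the $n_{k}^{4}$ values of $i$ in \eqref{defP} contributes $O(n_{k}^{2})$ rectangles meeting $\R \times [0,1]$. So $K$ is covered by $O(n_{k}^{6}) = O(\delta_{k}^{-3/2})$ sets of diameter at most $5\delta_{k}$. Therefore $\Hd K \leq \tfrac{3}{2}$, and Theorem \ref{main} follows. \qed

\appendix

\section{Basic building block}\label{appA}

We need a crude count of the Farey fractions in an interval.

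\begin{lemma}\label{farey}
Let $R \geq 2$, and let $H \subset \R$ be an interval with $|H| \leq 2$. Then $H$ contains at least $\tfrac{1}{6}|H|R^{2} - O(R\log R)$ distinct numbers $q/p$ with $p,q \in \Z$ and $1 \leq p \leq R$.
\end{lemma}

\begin{proof}
For $r \geq 1$, the number of pairs $(p,q) \in \Z^{2}$ with $1 \leq p \leq r$ and $q/p \in H$ is
\begin{displaymath}
A(r) = \sum_{1 \leq p \leq r} (p|H| + O(1)) = \tfrac{1}{2}|H|r^{2} + O(r).
\end{displaymath}
Among the pairs counted by $A(R)$, exactly $A(R/d)$ have both entries divisible by $d$. So the number of coprime pairs is at least
\begin{displaymath}
A(R) - \sum_{2 \leq d \leq R} A(R/d) \geq \tfrac{1}{2}|H|R^{2}\Big(1 - \sum_{d \geq 2} d^{-2}\Big) - O(R\log R).
\end{displaymath}
These pairs give distinct fractions, and $\sum_{d \geq 2} d^{-2} < \tfrac{2}{3}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{block}]
Fix $x \in [1,2]$, $\sigma \in [-1,1]$ and $n \geq 100$. Write $G := G(n)$, $P := P(n)$ and $\delta := n^{-4}$.

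\emph{The first set.} Let $i := \lceil n^{4}/x \rceil$. Then $n^{4}/2 \leq i \leq n^{4}$, and
\begin{displaymath}
0 \leq x - n^{4}/i \leq x/i \leq 4\delta.
\end{displaymath}
So $\{y : (x,y) \in P\}$ contains $B + [0,\delta]$, where $B := (n^{2}/i)\Z - n$. This gives (R3). Since $B$ is an arithmetic progression with gap between $n^{-2}$ and $2n^{-2}$, it also satisfies (R1) and (R2).

\emph{The second set.} This set equals $\R \setminus \pi(P)$, where $\pi(u,v) := v + \sigma(x - u)$ is the height at which $\ell_{(u,v),\sigma}$ crosses $\{x\} \times \R$. This time we take
\begin{displaymath}
B := \{\sigma x - n + n^{2}p/q : p,q \in \Z, \ 1 \leq q \leq n^{2}/10\}.
\end{displaymath}
Distinct fractions $p/q$ and $p'/q'$ of this kind differ by at least $1/(qq') \geq n^{-4}$, which gives (R1).

To check (R2), let $J \subset [0,1]$ be an interval with $|J| \geq n^{-1/2}$. For $p,q \geq 1$, the number $\sigma x - n + n^{2}p/q$ lies in $J$ if and only if
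\begin{displaymath}
\frac{q}{p} \in H := \Big\{ \frac{n^{2}}{n + t - \sigma x} : t \in J \Big\}.
\end{displaymath}
Since $|t - \sigma x| \leq 3$, the set $H$ is a subinterval of $(0,2n]$ with $|J|/2 \leq |H| \leq 2$. In particular, if $q/p \in H$ and $1 \leq p \leq n/20$, then automatically $1 \leq q \leq n^{2}/10$. Lemma \ref{farey} with $R = n/20$ now yields
\begin{displaymath}
\card (B \cap J) \geq \tfrac{1}{4800}|J|n^{2} - O(n\log n).
\end{displaymath}
As $|J|n^{2} \geq n^{3/2}$, this proves (R2) for all $n$ above an absolute threshold $N$.

It remains to check (R3). Fix $b = \sigma x - n + n^{2}p/q \in B$. For every point $g = (n^{4}/i,n^{2}j/i - n)$ of $G$, we have
\begin{equation}\label{key}
\pi(g) - b = \frac{n^{2}}{iq} \cdot (qj - pi - \sigma n^{2}q).
\end{equation}
The first factor is at least $10\delta$, because $i \leq n^{4}$ and $q \leq n^{2}/10$. Let $\theta \in [0,1)$ be the fractional part of $\sigma n^{2}q$, which does not depend on $g$. The second factor lies in $\Z - \theta$, so it is either at most $-\theta$ or at least $1 - \theta$. Consequently $\pi(G)$ misses the open interval
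\begin{displaymath}
L := (b - 10\theta\delta, \ b + 10(1 - \theta)\delta) \subset [b - 10\delta,b + 10\delta],
\end{displaymath}
which has length $10\delta$. Now $\pi(P) = \pi(G) + W$, where $W := [0,\delta] - \sigma \cdot [0,4\delta]$ is an interval of length at most $5\delta$ containing $0$. So $\pi(P)$ misses an open subinterval of $L$ of length $5\delta$, and (R3) follows.
\end{proof}

\begin{remark}
Here is the picture behind \eqref{key}. The set $G$ is a projective image of a strip in $\Z^{2}$, and lines of slope $\sigma$ correspond to lines through the point $(0,\sigma n^{2})$. Wherever this point lies, an observer standing there can look along a corridor between two consecutive lattice lines of slope $p/q$. The shift by $-n$ in \eqref{defP} makes the relevant slopes $p/q$ close to $1/n$, where fractions with $q \leq n^{2}/10$ are plentiful. Without the shift, only $p/q = 0$ would be available.
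\end{remark}

\end{document}
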